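\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\Z{{\mathbb Z}}
\def\cQ{{\mathcal Q}}
\def\cs{\mathbin{\#}}

\begin{document}
\title[Delta-moves, $C_k$-moves, and the crossing number]
{Splittings of knot diagrams\\ and\\
sharp bounds for the number of Delta-moves and $C_k$-moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a knot with an $n$-crossing diagram can be untied by at most
$(n^2-1)/8$ Delta-moves, and that only the $(2,\pm n)$ torus knots need this
many. This settles a conjecture of K.~Nakamura and gives a geometric form of the
Polyak--Viro inequality for the Casson invariant.

We also obtain a quantitative version of the Goussarov--Habiro theorem. If two
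knots with at most $n$ crossings have the same Vassiliev invariants of order less
than $k$, then they are related by $O(n^k)$ $C_k$-moves. The exponent is optimal
for every $k\ge 2$.
\end{abstract}
\maketitle

The proofs of the theorems are collected in Section~\ref{proofs}.

Knots are smooth, oriented, and lie in $S^3$. Diagrams are drawn on $S^2$. For
transverse oriented curves $a$ and $b$ on $S^2$ we write $a\cdot b$ for their
intersection index, either total or at a specified point. The sign of a crossing
with upper branch $a$ and lower branch $b$ is $a\cdot b$.

An \emph{overpass} is an arc of a diagram that does not cross itself and is the
upper branch at each of its crossings. Replacing an overpass by another one with
the same ends is an isotopy. We use this for diagrams of graphs as well as of
knots.

\section{Introduction}

The Delta-move was introduced by Matveev~\cite{Matveev} and by Murakami and
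Nakanishi~\cite{MN}. It pushes one side of an alternating triangular face of a
diagram across the opposite vertex, in the manner of the third Reidemeister move.
Every knot $K$ can be untied by such moves and isotopies. The least number of
moves needed is the \emph{Delta-unknotting number} $u_\Delta(K)$.

Okada~\cite{Okada} showed that a Delta-move changes the Casson invariant $a_2$ by
$\pm1$, so that $u_\Delta(K)\ge|a_2(K)|$. Nakamura, Nakanishi, and
Uchida~\cite{NNU} proved that equality holds for torus knots. In particular,
$u_\Delta(T(2,n))=(n^2-1)/8$ for odd $n$. For recent work on $u_\Delta$
see~\cite{BL,Nakamura}.

In~\cite[Conjecture 1.9]{Nakamura} Nakamura conjectured that for odd $n$ the knot
$T(2,n)$ maximizes $u_\Delta$ among the knots of crossing number $n$. The general
upper bound recorded there is $(n^2-2n-3)/4$ for $n\ge4$, which is asymptotically
twice the conjectured one. For the Casson invariant itself Polyak and
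Viro~\cite{PV} proved that $|a_2|\le\lfloor n^2/8\rfloor$.

We prove that
$$u_\Delta(K)\le\frac{n^2-1}{8}$$
for every knot with a diagram with $n\ge1$ crossings, and that equality holds only
for $T(2,\pm n)$ (Theorem~\ref{main}). This gives the conjecture together with the
uniqueness of the extremal knot. By Okada's theorem it also implies the
Polyak--Viro inequality.

The Delta-move is the second term in the sequence of $C_k$-moves, whose first term
is the crossing change. Goussarov~\cite{Goussarov} and Habiro~\cite{Habiro} proved
that two knots are related by $C_k$-moves exactly when their Vassiliev invariants
of order less than $k$ agree. Bar-Natan~\cite{BarNatan}, confirming a conjecture of
Lin and Wang~\cite{LW}, showed that a numerical invariant of order $k$ is $O(n^k)$
on $n$-crossing knots. We show that the number of $C_k$-moves is $O(n^k)$ as well,
and that this order of growth is attained (Theorem~\ref{growth}). We know of no
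earlier polynomial bound that covers all $k$.

The proof for Delta-moves has two steps. First we shorten the diagram one crossing
at a time and close up the remaining arc either above or below the diagram. These
are the two closures of a knotoid in the sense of Turaev~\cite{Turaev}. Each
crossing affects only one of them. (A similar averaging of two formulas underlies
the estimate in~\cite{PV}.) Then we split the arc at the crossing being removed,
regard the crossing change as a clasp, and slide the clasp along the cheaper of the
two parts. Sliding of clasps by Delta-moves goes back to~\cite{MN}. The new point is
that a self-crossing of the chosen part costs at most one move, and that no twisting
of the clasp is left at the end.

For $C_k$-moves we slide a clasper along the knot until it becomes a connected
summand. In a qualitative form this is a familiar argument,
see~\cite{Habiro,TY}. We arrange it so that, apart from the summands already split
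off, every diagram that occurs has $O(n)$ crossings.

\section{Clasps and open diagrams}

\subsection{Preliminary constructions}

\begin{defin}\label{band}
A \emph{band} for a knot $K$ is an embedded rectangle $b$ that meets $K$ in two
opposite sides, called its \emph{feet}, and is attached coherently with the
orientation of $K$. Surgery along $b$ splits $K$ into an oriented two-component
link. Its linking number is denoted by $\lambda(b)$.

Push the two feet towards each other along $b$ and hook them together. The
resulting knot is denoted by $K_b$. There are two ways to hook the feet, and the
choice of one of them is a part of the data.
\end{defin}

We describe a band by its core $\beta$, an arc with both ends on $K$. An isotopy of
the core, during which its ends may slide along $K$ and turn around $K$, carries the
band along. It preserves $K_b$ and $\lambda(b)$.

\begin{emf}\label{lift}
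Suppose that in a diagram $\beta$ passes under a strand $w$ of $K$. The change of
this crossing is called a \emph{lift}. A lift changes $K_b$ by one Delta-move,
see~\cite{MN} or~\cite[Proposition 4.5]{Habiro}.

Orient $\beta$ from its end $x$ to its end $p$. Let $A$ be the arc of $K$ running
from $x$ to $p$, and $B$ the arc running from $p$ to $x$. After the surgery $A$ is
closed up by a copy of $-\beta$, and $B$ by a copy of $\beta$. Hence the lift changes
$\lambda$ by
\begin{equation}\label{jump}
\begin{cases}
-\,w\cdot\beta & \text{if } w\subset A,\\
+\,w\cdot\beta & \text{if } w\subset B.
\end{cases}
\end{equation}
\end{emf}

\begin{emf}\label{trivial}
The core is \emph{trivial} if together with an arc of $K$ it bounds a disk that has
no other points in common with $K$. If the core is trivial and $\lambda(b)=0$, then
$K_b$ is isotopic to $K$. Indeed, bands with the same core differ by full twists, and
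a full twist changes $\lambda$ by one. So $b$ is the untwisted band, and the clasp is
removed by two first Reidemeister moves.
\end{emf}

\subsection{Open diagrams and their splittings}

\begin{defin}
An \emph{open diagram} $\rho$ is a generically immersed oriented arc in $S^2$ with
an upper branch chosen at each double point. Joining the terminal point of $\rho$ to
its initial point by an overpass we get a knot $K^+(\rho)$. Joining them by a simple
arc that passes under $\rho$ we get a knot $K^-(\rho)$.
\end{defin}

If $\rho$ is obtained by cutting a diagram of $K$ at a point other than a crossing,
then $K^+(\rho)=K^-(\rho)=K$. If $\rho$ has no crossings, then both closures are
unknots.

\begin{defin}\label{splitting}
Let $\rho$ have $N\ge1$ crossings, and let $v$ be the first crossing met along
$\rho$. The \emph{shortening} $\rho'$ is obtained by erasing the beginning of $\rho$
up to a point just after the first passage through $v$. It has $N-1$ crossings.

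The second passage through $v$ splits $\rho'$ into an initial part $I$ and a final
part $F$. Let $U(I)$ and $U(F)$ be the numbers of crossings of $\rho'$ whose lower
branch belongs to $I$ and to $F$ respectively. Thus
\begin{equation}\label{sum}
U(I)+U(F)=N-1.
\end{equation}
\end{defin}

\subsection{Loop erasure}

\begin{defin}\label{erasure}
Let $J$ be a generically immersed oriented arc. Travel along $J$ leaving a
\emph{trace}. Whenever the trace is met, erase the simple closed curve that has just
been completed. Thus the trace is always a simple arc. The erased curves are the
\emph{cycles} of $J$. The double point at which a cycle is completed is its
\emph{root}. The number of roots is denoted by $z(J)$. For a cycle $C$ we denote by
$R_C$ the part of $J$ traversed after $C$ is erased.
\end{defin}

\begin{emf}\label{erasure-prop}
The following properties are immediate from the definition.
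\begin{enumerate}
\item[(a)] $z(J)=0$ if and only if $J$ is simple.
\item[(b)] If the first passage through another root lies on a cycle $C$, then the
cycle with that root is erased before $C$.
\item[(c)] If a double point is not a root, then its earlier branch lies on a unique
cycle $C$ and its later branch lies on $R_C$. Every intersection of $C$ and $R_C$ other
than the root of $C$ arises in this way.
\item[(d)] The trace left when $C$ is erased meets $C$ only at the root. The path
formed by this trace and $R_C$ touches $C$ at the root without crossing it.
\end{enumerate}
\end{emf}

\section{The number of Delta-moves}

We denote by $d_\Delta(K,K')$ the least number of Delta-moves relating $K$ and $K'$.

\subsection{Removing one crossing}

If the first passage of $\rho$ through $v$ is the upper one, then
$K^+(\rho)=K^+(\rho')$. If it is the lower one, then $K^-(\rho)=K^-(\rho')$. The
other closure undergoes a crossing change, whose cost is estimated as follows.

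\begin{thm}\label{step}
In the notation of~\ref{splitting}, suppose that the first passage through $v$ is the
lower one. Put $d=d_\Delta\bigl(K^+(\rho),K^+(\rho')\bigr)$.
\begin{description}
\item[\textrm{I}] We have $d\le U(F)$ and $d\le U(I)+1$.
\item[\textrm{II}] If $\rho$ is obtained by cutting a knot diagram, then
$d\le U(F)-z(F)$ and $d\le U(I)-z(-I)$, where $-I$ is $I$ with the opposite
orientation.
\end{description}
\end{thm}

Theorem~\ref{step} is proved in Subsection~\ref{pfstep}. Its mirror image applies to
$K^-$ when the first passage through $v$ is the upper one.

\begin{emf}\label{open}
By~\eqref{sum} and statement I, the shortening of an open diagram with $N$ crossings
preserves one closure and changes the other by at most $\lfloor N/2\rfloor$
Delta-moves. Repeating the shortening until no crossings are left, we obtain
\begin{equation}\label{openbound}
u_\Delta\bigl(K^+(\rho)\bigr)+u_\Delta\bigl(K^-(\rho)\bigr)\le
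\sum_{i=1}^N\Bigl\lfloor\frac i2\Bigr\rfloor=\Bigl\lfloor\frac{N^2}4\Bigr\rfloor .
\end{equation}
\end{emf}

\subsection{Nakamura's conjecture}

\begin{thm}\label{main}
If a knot $K$ has a diagram with $n\ge1$ crossings, then
\begin{equation}\label{mainbound}
u_\Delta(K)\le\frac{n^2-1}8 .
\end{equation}
Equality holds if and only if $n$ is odd and $K=T(2,\pm n)$.
\end{thm}

Theorem~\ref{main} is proved in Subsection~\ref{pfmain}.

\begin{rem}
For even $n$ we do not determine the exact maximum of $u_\Delta$ over the knots with
at most $n$ crossings. It is less than $n^2/8$ by Theorem~\ref{main}, and the knot
$T(2,n-1)$ shows that it is at least $(n^2-2n)/8$.
\end{rem}

\section{The number of $C_k$-moves}

\subsection{Definitions}

By a \emph{tangle} we mean a compact oriented proper one-dimensional submanifold
$\gamma$ of a compact oriented three-manifold $M$, considered up to isotopy fixed on
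$\partial M$.

\begin{defin}
A \emph{$C_j$-tree} for $\gamma$ is a simple strict tree clasper of degree $j$ in the
sense of~\cite{Habiro}. It is an embedded ribbon tree $T$ with trivalent inner
vertices and $j+1$ ends. Each end is a small disk, called a \emph{leaf}, that is
pierced once by $\gamma$, and the rest of $T$ is disjoint from $\gamma$. Surgery along
$T$ gives a tangle $\gamma^T$ that coincides with $\gamma$ outside a regular
neighborhood of $T$. The passage from $\gamma$ to $\gamma^T$ is a \emph{$C_j$-move}.
These moves generate \emph{$C_j$-equivalence}.
\end{defin}

For fixed $j$, a $C_j$-move is one of finitely many substitutions of a tangle in a
ball. For $j=1$ it is a crossing change, and for $j=2$ it is a Delta-move. We denote
by $d_k(K,K')$ the least number of $C_k$-moves and their inverses relating knots $K$
and $K'$. Since the moves take place in balls,
\begin{equation}\label{subadd}
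d_k(K_1\cs K_2,K_1'\cs K_2')\le d_k(K_1,K_1')+d_k(K_2,K_2').
\end{equation}

We need the following results of~\cite{Habiro} (Section 3, Theorem 4.3, Corollary
6.8, and Theorem 6.18 there). For the last one see also~\cite{Goussarov}.

\begin{thm}[Habiro~\cite{Habiro}]\label{habiro}$ $
\begin{enumerate}
\item[(a)] Either of two $C_j$-equivalent tangles is obtained from the other by a
finite sequence of $C_j$-moves.
\item[(b)] Let $T'$ be obtained from a $C_j$-tree $T$ by passing an edge across a
strand of $\gamma$, by passing an edge across an edge of $T$, or by giving an edge a
full twist. Then $\gamma^T$ and $\gamma^{T'}$ are $C_{j+1}$-equivalent in $M$.
\item[(c)] The difference of two $C_k$-equivalent tangles is an integer linear
combination of singular tangles with $k$ double points, where a double point stands
for the difference of its two resolutions.
\item[(d)] For two knots in $S^3$ the following are equivalent: they are
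$C_k$-equivalent; all their Vassiliev invariants of order less than $k$, with values in
Abelian groups, agree; all such invariants that are additive under connected sum
agree.
\end{enumerate}
\end{thm}

The three operations in (b) are called \emph{elementary modifications}.

\subsection{A quantitative Goussarov--Habiro theorem}

\begin{defin}
A \emph{diagram} of a pair $(K,T)$, where $T$ is a $C_j$-tree for a knot $K$, is a
generic projection in which the leaves are small and the ribbon lies flat except for
half-twists of its edges. Its \emph{size} is the number of crossings of the graph
$K\cup T$ plus the number of half-twists.

Let $\cQ$ be a finite set of knots. We write $K\to_m K'$ if there is a connected sum
$Q$ of at most $m$ knots from $\cQ$, with repetitions allowed, such that
$d_k(K,K'\cs Q)\le m$.
\end{defin}

By~\eqref{subadd},
\begin{equation}\label{trans}
K\to_m K'\quad\text{and}\quad K'\to_{m'}K''\quad\text{imply}\quad K\to_{m+m'}K''.
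\end{equation}

\begin{lem}\label{local}
For every $k$ there are a finite set $\cQ$ and a constant $A$ with the following
property. Let $1\le j\le k$, and let $T$ be a $C_j$-tree for a knot $K$ such that
$(K,T)$ has a diagram of size at most $n$, where $n\ge1$. Then $K^T\to_m K$ with
$m=An^{k-j}$.
\end{lem}

Lemma~\ref{local} is proved in Subsection~\ref{pflocal}.

\begin{thm}\label{growth}
For every $k\ge2$ there are positive constants $A_k$ and $B_k$ such that the
following holds.
\begin{description}
\item[\textrm{I}] If $K$ and $K'$ have diagrams with at most $n$ crossings and the
same Vassiliev invariants of order less than $k$, then $d_k(K,K')\le A_kn^k$.
\item[\textrm{II}] For every sufficiently large $n$ there are two such knots with
$d_k(K,K')\ge B_kn^k$.
\end{description}
\end{thm}

Here invariants with values in all Abelian groups are meant. Theorem~\ref{growth} is
proved in Subsection~\ref{pfgrowth}.

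\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{step}.}\label{pfstep}

Let $s$ and $t$ be the initial and the terminal points of $\rho'$. Put
$K=K^+(\rho')=\rho'\cup\alpha$, where $\alpha$ is an overpass from $t$ to $s$. At the
outset choose $\alpha$ so that it ends by running along the erased part of $\rho$. Then
$\alpha$ passes over $\rho'$ at $v$, and $K^+(\rho)$ is obtained from $K$ by changing
this crossing.

Let $x$ be a point of $I$ just after $s$, and $y$ a point of $I$ just before $v$. Join
them by a short flat band $b$ lying in the corner at $v$ between these two branches.
It is attached coherently. One of the two clasps along $b$ adds two crossings that
twist in the direction opposite to $v$, so for this clasp $K_b=K^+(\rho)$. Denote by
$\beta_0$ the core of $b$, oriented from $x$ to $y$. From now on we regard $y$ as the
point separating $I$ from $F$.

We keep the foot at $x$ fixed and slide the other foot $p$ from $y$ along an arc $J$.
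There are two cases.

\emph{Case F.} $J=F$, and $p$ stops just before $t$.

\emph{Case I.} $J=-I$, and $p$ stops just before reaching $x$. In this case we reverse
the orientation of $K$, including that of $\alpha$, so that it agrees with that of $J$.
This does not affect $\lambda$.

We shall make the core trivial by isotopies and lifts, count the lifts, and check that
$\lambda$ becomes zero. The theorem will then follow from~\ref{lift}
and~\ref{trivial}.

\subsubsection*{The sliding}
We use the cycles and roots of $J$, see~\ref{erasure}. Call a root \emph{pending} if
$p$ has passed through it exactly once. During the sliding we maintain the following
conditions.
\begin{enumerate}
\item[(i)] The core $\beta$ has no self-crossings. It follows $\beta_0$ and then runs
alongside the current trace of $J$.
\item[(ii)] Outside small disks around the pending roots, $\beta$ is the upper branch
at all its crossings with $\rho'$.
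\item[(iii)] The arc $\alpha$ is an overpass of the diagram of $K\cup\beta$, and it
avoids small disks around the crossings of $\rho'$.
\end{enumerate}
At any moment $\beta$ can switch to the other side of $J$, by turning the foot over the
top of $K$. This preserves the conditions. When $p$ passes under $\alpha$, we let
$\beta$ follow it.

Suppose that $p$ passes through a crossing of $\rho'$ that is not a root. The other
branch at this crossing is not on the current trace, so no part of $\beta$ runs along
it. If $p$ is on the upper branch, we do nothing. If $p$ is on the lower branch, we make
one lift.

Now let $c$ be a root and $C$ its cycle. Name the four arms at $c$ so that $J$ first
passes from the south arm to the north arm, and later from the west arm to the east
arm. (This compass may have either orientation.) Place the two branches at $c$ at
heights $1$ and $-1$, as the diagram prescribes.

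\emph{The first passage through $c$.} Let $\beta$ arrive on the east side of the south
arm. Lead it at height $0$ from the south-east quadrant, through the north-east one,
into the north-west one. This is an isotopy: $\beta$ crosses the east arm on the same
side, above or below, as the first branch does, and then the foot turns around the
first branch through the side that faces the second branch. No lift is made.

\emph{The second passage through $c$.} Let $\beta$ arrive on the north side of the west
arm, and stop $p$ just before $c$. Let $\beta_C$ be the part of $\beta$ that leaves the
north-west quadrant, runs alongside $C$, and ends at $p$. By~\ref{erasure-prop}(b) it
passes no other pending root. So it lies over everything it crosses, except $\alpha$.

Closed up inside the north-west quadrant, $\beta_C$ projects to a simple closed curve
that is homotopic to $C$ in $S^2\setminus\{s,t\}$. Replace $\alpha$ by an overpass that
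satisfies (iii) and meets this curve at most once. If they do meet, make one lift
there. Now $\beta_C$ is an overpass, and we replace it by a short arc in the north-west
quadrant.

After this the end of $\beta$ lies in a small ball around $c$. It enters in the
south-east quadrant, stays at height $0$, and then joins the second branch. Thus it lies
entirely on the same side of the level of the first branch as the second branch does. We
can therefore slide $p$ along the second branch to the east arm and retract this end of
$\beta$ into the south-east quadrant, without meeting the first branch. The trace now
turns at $c$ from the south arm to the east arm, and (i)--(iii) hold again.

\emph{The end of the sliding.} When $p$ stops, no roots are pending, and $\beta$ is a
simple arc lying over $\rho'$.

In Case F we replace $\alpha$ by an overpass parallel to $\beta$. The narrow strip
between them shows that $\beta$ is trivial.

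In Case I the core $\beta$ and the short arc of $K$ from $p$ to $x$ project to a simple
closed curve $C_0$. Replace $\alpha$ by an overpass meeting $C_0$ in at most one point,
which lies on $\beta$, and make a lift at this point if there is one. Then $\beta$ is an
overpass whose ends are adjacent on $K$, so it is trivial.

\subsubsection*{The number of lifts}
Exactly one of the two branches at a root is the lower one, and both belong to $J$. So
the number of lifts across $\rho'$ is $U(J)-z(J)$, where $U(-I)=U(I)$. The number of
lifts across $\alpha$ is at most $z(J)$ in Case F and at most $z(J)+1$ in Case I. These
are the numbers required in statement I.

In the situation of statement II the initial overpass $\alpha$ can be chosen to cross
$\rho'$ only at $v$. This point is at the very beginning of $F$. It lies on no cycle of
$F$ or of $-I$, and it does not lie on $C_0$. Keeping this overpass whenever a cycle or
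$C_0$ is treated, we make no lifts across $\alpha$. This gives the numbers required in
statement II.

\subsubsection*{The final value of $\lambda$}
We use the notation of~\ref{lift}. The arc $A$ contains the part of $J$ already
traversed by $p$, and $B$ contains the rest of $J$. Let $J^*$ be the other part of the
splitting, that is $I$ in Case F and $-F$ in Case I. All its crossings lie on $A$. The
overpass $\alpha$ lies in $B$ in Case F and in $A$ in Case I.

Let $\Sigma$ be the sum of the signs of the crossings at which $J^*$ passes over $J$.
The initial value of $\lambda$ is the sum of the signs of the crossings at which $A$
passes over $B$. It equals
\begin{equation}\label{initial}
\Sigma\quad\text{in Case F},\qquad \Sigma+\alpha\cdot J\quad\text{in Case I}.
\end{equation}
By~\eqref{jump}, the lifts across $J^*$ change $\lambda$ by $-\Sigma$ in total.

Consider a double point of $J$ that is not a root. Let $J_1$ be its earlier branch and
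$J_2$ its later one. Exactly one lift is made there. If $J_2$ is the lower branch, the
lift is across $J_1\subset A$ and contributes $-J_1\cdot J_2$. If $J_1$ is the lower
branch, the lift is across $J_2\subset B$ and contributes $J_2\cdot J_1$, which is the
same number. By~\ref{erasure-prop}(c) all these lifts together contribute
\begin{equation}\label{self}
-\sum_C C\cdot R_C ,
\end{equation}
where $C$ runs over the cycles of $J$ and the root is not counted as an intersection.

In Case F the lift across $\alpha$ made for a cycle $C$ contributes
$\alpha\cdot C=-C\cdot\alpha$. This number is zero if no lift is made. Form a closed
curve from $R_C$, $\alpha$, the short arc from $s$ to $x$, $\beta_0$, and the trace left
when $C$ is erased. Its intersection index with $C$ vanishes, since both curves lie on
$S^2$. By~\ref{erasure-prop}(d) this says that $C\cdot R_C+C\cdot\alpha=0$. So the lifts
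across $\alpha$ cancel~\eqref{self}, and the final value of $\lambda$ is zero.

In Case I the same closed curve is formed without $\alpha$, because $J$ returns to $x$.
Hence $C\cdot R_C=0$ for every $C$, and~\eqref{self} vanishes. The lifts across $\alpha$
contribute $-\alpha\cdot C_0-\sum_C\alpha\cdot C$. The index of $\alpha$ with a closed
curve depends only on the ends of $\alpha$, so we may compute all these terms with the
initial overpass. The sum of $C_0$ and all the cycles is homologous to $\beta_0+J$ in
$S^2\setminus\{s,t\}$, and the initial overpass misses $\beta_0$. So the contribution is
$-\alpha\cdot J$. In view of~\eqref{initial}, the final value of $\lambda$ is again
zero. \qed

\subsection{Proof of Theorem~\ref{main}.}\label{pfmain}

Let $D$ be a diagram of $K$ with $n$ crossings, and let $v$ be any one of them. Cut $D$
just before the lower passage through $v$. We get an open diagram $\rho$ with
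$K^+(\rho)=K$ and $K^-(\rho')=K^-(\rho)=K$. Put $z=z(F)+z(-I)$. By~\eqref{sum} and
statement II of Theorem~\ref{step},
$$d_\Delta\bigl(K,K^+(\rho')\bigr)\le\frac{n-1-z}2 .$$
Applying~\eqref{openbound} to $\rho'$ we obtain
\begin{equation}\label{final}
2u_\Delta(K)\le\frac{n-1-z}2+\frac{(n-1)^2}4=\frac{n^2-1}4-\frac z2 .
\end{equation}
This proves~\eqref{mainbound}.

For odd $n$ we have $a_2(T(2,\pm n))=(n^2-1)/8$. So these knots give equality, by
Okada's inequality $u_\Delta\ge|a_2|$.

Conversely, suppose that equality holds. Then $n$ is odd, and we may assume that
$n\ge3$. By~\eqref{final}, $z=0$ for every choice of $v$. Thus each crossing splits $D$
into two simple loops. In other words, any two crossings alternate along $D$, so they can
be numbered in such a way that $D$ visits them in the order $1,\dots,n,1,\dots,n$.

Any two cyclically consecutive crossings are then joined by two edges, which form a
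simple closed curve. The remaining crossings are connected to each other by edges
disjoint from this curve, so the rest of the diagram lies on one side of it. Hence the two
edges bound a bigonal face. At each crossing one such bigon lies between the incoming
edges and another between the outgoing edges. Therefore $D$ is a closed two-strand braid,
and $K=T(2,q)$ with $q$ odd and $|q|\le n$. Since $u_\Delta(T(2,q))=(q^2-1)/8$, we get
$|q|=n$. \qed

\subsection{Proof of Lemma~\ref{local}.}\label{pflocal}

We use downward induction on $j$, enlarging $\cQ$ and $A$ at each step. All the constants
implicit in $O(\,\cdot\,)$ depend only on $k$. For $j=k$ we have $d_k(K^T,K)\le1$. Let
$j<k$, and assume that the statement holds for $j+1$.

\subsubsection*{Moving the tree into a ball}
We claim that isotopies and $O(n)$ elementary modifications, each performed in a diagram
of size $O(n)$, turn $T$ into a tree $T_*$ such that $K^{T_*}=K\cs Q_*$, where $Q_*$
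belongs to a finite set of knots depending only on $j$.

Choose a leaf of $T$. Let $\Omega$ be a small disk around it that meets the diagram of $K$
in one simple arc. Pull all the inner vertices of $T$ along $T$ into $\Omega$. The edges
leading to the other $j$ leaves, which we call \emph{legs}, now run in parallel along the
old position of $T$. Next slide these leaves along $K$ into $\Omega$, preserving their
order, so that each leg follows $K$ for less than one full turn. Every edge of the
original diagram is now replaced by a bounded number of parallel strands. Hence the size is
$O(n)$. All the vertices and leaves lie in $\Omega$, and apart from the legs the tree is in
one of finitely many standard positions there.

Now treat the legs one after another. By $O(n)$ crossing changes make the leg pass over the
rest of the diagram, and make it descending, so that each of its self-crossings is met first
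along the upper branch. Then an isotopy replaces it by a standard overpass in $\Omega$ with
the same ends. The leg acquires $O(n)$ twists in this isotopy. To see this, take a cycle of
the graph $K\cup T$ containing the leg. The isotopy moves no other edge of the cycle and
preserves its framing. So the number of full twists acquired is, up to sign, the change of
the writhe of the cycle, which is $O(n)$. Remove the full twists one at a time, until at
most one half-twist is left.

When all the legs have been treated, we have a tree $T_*$ whose diagram lies in $\Omega$ and
has bounded size. There are finitely many such diagrams, and the claim follows. We add all
the possible knots $Q_*$, with both orientations, to $\cQ$. Then $K^{T_*}\to_1K$.

\subsubsection*{The cost of one modification}
Let $T_2$ be obtained from $T_1$ by an elementary modification in a diagram of size $O(n)$.
For a crossing change let $M$ be a thin regular neighborhood of the union of $T_1$ and the
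vertical segment joining the two branches at the crossing. For a twist let $M$ be a thin
regular neighborhood of $T_1$. The modification takes place in $M$. Put $\gamma=K\cap M$.

Decompose $M$ into balls and tubes. The balls are placed at the vertices, at the leaves, and
at the site of the modification. The tubes run along the edges and are framed by the ribbon.
The content of each ball is one of finitely many standard pictures, and the number of balls
and tubes is bounded. So there are only finitely many models for $(M,\gamma,T_1,T_2)$ with
such a decomposition.

For each model we use Theorem~\ref{habiro}(a),(b) to fix, once and for all, a sequence of
tangles in $M$
$$\gamma^{T_2}=\gamma_0,\ \gamma_1,\ \dots,\ \gamma_r=\gamma^{T_1},$$
where $\gamma_i$ is isotopic to $\gamma_{i-1}^{S_i}$ for a $C_{j+1}$-tree $S_i$. We put each
pair $(\gamma_{i-1},S_i)$ in a position in which it meets every tube in parallel strands and
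flat ribbons.

Substitute these tangles for $\gamma$. We get knots $K^{T_2}=K_0,\dots,K_r=K^{T_1}$, where
$r$ is bounded. Each pair $(K_{i-1},S_i)$ has a diagram of size $O(n)$, because every ball,
every crossing, and every half-twist of the diagram of $(K,T_1)$ contributes a bounded amount
to it. By the induction hypothesis and~\eqref{trans},
$$K^{T_1}\to_m K^{T_2}\quad\text{with}\quad m=O(n^{k-j-1}).$$

There are $O(n)$ modifications on the way from $T$ to $T_*$. Using~\eqref{trans} again, we
get $K^T\to_mK$ with $m=O(n^{k-j})$. \qed

\subsection{Proof of Theorem~\ref{growth}.}\label{pfgrowth}

I: Let $\cQ=\{Q_1,\dots,Q_l\}$ be the set given by Lemma~\ref{local}. For
$x\in\Z_{\ge0}^l$ let $Q^x$ be the connected sum that contains $x_i$ copies of $Q_i$, and
put $|x|=\sum x_i$.

A diagram with at most $n$ crossings is obtained from a diagram of the unknot by at most $n$
crossing changes. Each of them is a surgery along a $C_1$-tree in a diagram of size $O(n)$. By
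Lemma~\ref{local} and~\eqref{trans}, there are $x,y\in\Z_{\ge0}^l$ such that the four numbers
$$|x|,\qquad |y|,\qquad d_k(K,Q^x),\qquad d_k(K',Q^y)$$
are $O(n^k)$. By Theorem~\ref{habiro}(d) the knots $K$ and $K'$ are $C_k$-equivalent, and
hence so are $Q^x$ and $Q^y$. It remains to estimate $d_k(Q^x,Q^y)$.

Let $\Lambda\subset\Z^l$ be the subgroup of all $\xi$ such that $\sum\xi_iw(Q_i)=0$ for every
additive Vassiliev invariant $w$ of order less than $k$. By Theorem~\ref{habiro}(d), the knots
$Q^{x'}$ and $Q^{y'}$ are $C_k$-equivalent if and only if $(x',y')$ belongs to the monoid
$$P=\bigl\{(x',y')\in\Z_{\ge0}^{2l}\ \big|\ x'-y'\in\Lambda\bigr\}.$$
By Dickson's lemma, $P\setminus\{0\}$ has finitely many elements that are minimal in the
coordinatewise order. If one element of $P$ is less than another, then their difference is in
$P$. So $(x,y)$ is a sum of at most $|x|+|y|$ minimal elements.

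Let $E$ be the maximum of $d_k(Q^{x'},Q^{y'})$ over the minimal elements $(x',y')$. It is
finite and depends only on $k$. By~\eqref{subadd},
$$d_k(Q^x,Q^y)\le E\,(|x|+|y|)=O(n^k).$$
This proves the first statement.

II: We use twist sequences, as in~\cite{Dean,Trapp}. Put $L_m=T(2,2m+1)$. For $N\ge1$ let
$X_N$ be the connected sum that contains $\binom ki$ copies of $L_{iN}$ for each even $i$ with
$0\le i\le k$. Let $Y_N$ be the same sum over odd $i$. Both knots have diagrams with at most
$2^{k-1}(2kN+1)$ crossings. For every additive invariant $w$,
\begin{equation}\label{diff}
w(X_N)-w(Y_N)=\sum_{i=0}^k(-1)^i\binom ki w(L_{iN}).
\end{equation}

Let $\tau$ be the shift operator on sequences indexed by $m\ge0$. The terms of
$(\tau-1)^k\,w(L_m)$ are values of $w$ on singular knots with $k$ double points. They vanish if
the order of $w$ is less than $k$. Since $(\tau-1)^k$ divides $(1-\tau^N)^k$, the right hand
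side of~\eqref{diff} vanishes for such $w$. By Theorem~\ref{habiro}(d), the knots $X_N$ and
$Y_N$ have the same Vassiliev invariants of order less than $k$.

Let $V_K$ be the Jones polynomial, and let $v(K)$ be the coefficient of $h^k$ in
$\log V_K(e^h)$. This invariant is additive. Its order is at most $k$, since the coefficient of
$h^i$ in $V_K(e^h)$ has order at most $i$, see~\cite{BirmanLin}. For odd $q>0$ we
have~\cite{Jones}
$$V_{T(2,q)}(t)=t^{(q-1)/2}\,\frac{1+t+t^2-t^{q+1}}{1+t}.$$
After the substitution $t=e^h$, the logarithm of the fraction is a power series in $h$ and
$\xi=qh$. As $k\ge2$, it follows that $v(T(2,q))$ is a polynomial in $q$ of degree at most $k$.
Its coefficient $c_k$ at $q^k$ is the coefficient of $\xi^k$ in
$$\log\frac{3-e^\xi}2=-\sum_{i\ge1}\frac1i\Bigl(\frac{e^\xi-1}2\Bigr)^i .$$
Hence $c_k<0$, and~\eqref{diff} gives
\begin{equation}\label{gap}
|v(X_N)-v(Y_N)|=k!\,|c_k|\,(2N)^k.
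\end{equation}

A $C_k$-move is one of finitely many substitutions in a ball. By Theorem~\ref{habiro}(c), it
changes $v$ by a sum, with signs, of a bounded number of values of $v$ on singular knots with
$k$ double points. Such a value depends only on the chord diagram of the singular knot, and
there are finitely many diagrams with $k$ chords. So a $C_k$-move changes $v$ by a bounded
amount.

By~\eqref{gap}, $d_k(X_N,Y_N)$ is therefore at least a positive constant times $N^k$. To obtain
the second statement, take the largest $N$ with $2^{k-1}(2kN+1)\le n$. \qed

\end{document}
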